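\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\textbf{A sharp holographic bound for scaling solutions with any number of centers}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study scaling solutions of $\mathcal N=2$ supergravity made of any number of black holes, with arbitrary intersection products. If such a solution is regular and has no closed timelike curves, we prove that $\sqrt{S}\geq\sum_i\sqrt{S_i}$, where $S_i$ are the entropies of the centers and $S$ is that of the total charge. Equality holds only for parallel charges. We also prove that existence is unchanged along any continuous family of black hole charges and positions solving the integrability conditions. This leads to necessary and sufficient entropy criteria for three arbitrary centers and for any number of mutually local centers, and to a proof of the split attractor flow conjecture for two black holes.
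\end{abstract}

\section{Introduction}

Supersymmetric black holes with mutually non-local charges form bound states \cite{BLS,Denef,BatesDenef}. For some charges the centers can descend together into one AdS$_2\times S^2$ throat \cite{BWW,DenefMoore}. From outside, these scaling solutions look like a single black hole, so one would like to know which of them exist and whether their entropy can compete with that black hole \cite{Sen}.

Solving the integrability conditions on the positions does not settle existence. The entropy function must also stay positive throughout space, and there must be no closed timelike curves. Gaasbeek \cite{Gaasbeek} solved this problem for two centers: the scaling solution exists exactly when $S>S_1+S_2$, or equivalently when the two central charges align. Two-center scaling solutions are necessarily mutually local and static. He noted that the obvious extension of the criterion fails for three centers, and left the general case open.

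Later work has dealt with parts of the problem. Descombes and Pioline \cite{DP} found necessary conditions for the integrability conditions to be solvable. Regularity is usually checked numerically, and is taken to remove whole connected components of the solution space \cite{MPS,AP}. Criteria for it have been proposed without proof \cite{BMO,ARR}. Entropy inequalities are known for quadratic prepotentials \cite{FMO,FM}, while in general $S\geq\sum_iS_i$ is inferred from the holographic principle \cite{Susskind,Gaasbeek,DKST}.

Here we prove the stronger and optimal bound $\sqrt S\geq\sum_i\sqrt{S_i}$, for any number of centers, any intersection products and any prepotential. Under the working assumptions of \cite{Gaasbeek}, we then show that existence is a deformation invariant, and we extend the equivalences of that paper to three arbitrary centers and to any number of mutually local ones. Section 2 fixes the setting, section 3 states the results, and section 4 proves them.

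\section{Multicenter black holes and scaling solutions}

\subsection{4d multicenter solutions}

Charges are vectors in a real symplectic space with product $\langle\,,\rangle$. Their quantization will play no role. The central charge is $Z(C,t)=\langle C,\Omega(t)\rangle$, where $t$ lies in a connected special K\"ahler manifold and $i\langle\Omega,\bar\Omega\rangle=1$.

Place charges $\Gamma_1,\dots,\Gamma_n$ at distinct points $x_i$. We write $\Gamma=\sum_i\Gamma_i$, $r_i=|x-x_i|$, $r_{ij}=|x_i-x_j|$ and $\B=\mathbb R^3\setminus\{x_1,\dots,x_n\}$. The metric is \cite{Denef,BatesDenef}
\be
ds^2=-\frac{(dt+\omega)^2}{S(H)}+S(H)\,dx^2,\qquad H=h+\sum_i\frac{\Gamma_i}{r_i},
\label{metric}
\ee
where $S$ is the entropy function defined below and
\be
\nabla\times\omega=b,\qquad b:=\langle\nabla H,H\rangle .
\ee
The positions obey the integrability conditions
\be
\langle\Gamma_i,h\rangle+\sum_{j\neq i}\frac{\langle\Gamma_i,\Gamma_j\rangle}{r_{ij}}=0\qquad\text{for all } i.
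\label{IC}
\ee
Using them to eliminate $h$, we get $b=\sum_{i<j}\langle\Gamma_i,\Gamma_j\rangle\, b_{ij}$ with
\[
b_{ij}=(r_j^{-1}-r_{ij}^{-1})\nabla r_i^{-1}-(r_i^{-1}-r_{ij}^{-1})\nabla r_j^{-1}.
\]
So $\omega$ is a sum of the familiar two-center forms \cite{BatesDenef}:\footnote{To check $\nabla\times\omega_{ij}=b_{ij}$, use the spheroidal coordinates $p=(r_i+r_j)/r_{ij}$, $q=(r_j-r_i)/r_{ij}$ and the azimuth $\phi$ around $x_i-x_j$. In these, $\omega_{ij}=\frac{2(p-1)(1-q^2)}{r_{ij}(p^2-q^2)}\,d\phi$.}
\be
\omega=\sum_{i<j}\langle\Gamma_i,\Gamma_j\rangle\,\omega_{ij},\qquad
\omega_{ij}=-\frac{2\,(x-x_i)\times(x-x_j)}{r_{ij}\,r_ir_j\,(r_i+r_j+r_{ij})}.
\label{omega}
\ee
It is smooth and bounded on $\B$, vanishes at infinity, and depends continuously on the charges and positions. Any other choice differs from it by an exact form, since $\B$ is simply connected.

\subsection{The entropy function}

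Let $\D$ be the set of charges $C$ for which $|Z(C,\cdot)|$ has a critical point $t^*(C)$ with nonzero value. On $\D$ we define the horizon radius and the entropy function
\be
R(C)=|Z(C,t^*(C))|,\qquad S(C)=R(C)^2 .
\ee
The Bekenstein--Hawking entropy is $\pi S$. The set $\D$ is invariant under multiplication by real $\lambda\neq0$, and $R(\lambda C)=|\lambda|R(C)$. We abbreviate $R_i=R(\Gamma_i)$ and $S_i=S(\Gamma_i)$, and set $R(0)=0$. As in \cite{Gaasbeek}, we assume:
\begin{itemize}
\item[(A1)] For $C\in\D$ the point $t^*(C)$ is unique and is the global minimum of $|Z(C,\cdot)|$.
\item[(A2)] $S(C)\to0$ when $C\in\D$ tends to a point outside $\D$.
\end{itemize}
The holographic bound itself will need neither (A2) nor the global minimum property.

For $C\in\D$ put $\alpha=\arg Z(C,t^*(C))$. For any charge $v$ define
\be
z_C(v)=e^{-i\alpha}Z(v,t^*(C)),\qquad z^a_C(v)=e^{-i\alpha}D_aZ(v,t^*(C)),
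\ee
where $a=1,\dots,m$ labels a unitary frame on moduli space. Thus $z_C(C)=R(C)$ and $z_C^a(C)=0$. The standard decomposition of the intersection product \cite{Denef} reads
\be
\langle u,v\rangle=-2\,\im\Big(z_C(u)\overline{z_C(v)}-\sum_a z^a_C(u)\overline{z^a_C(v)}\Big).
\label{sympl}
\ee

We also need the Hessian of $S$. At $t^*(C)$, special geometry gives $D_aD_bZ(C)=0$ and $\bar D_{\bar b}D_aZ(C)=\delta_{ab}Z(C)$ \cite{FGK}. To second order in $\epsilon$ and in a displacement $\delta$ of the moduli, therefore,
\[
|Z(C+\epsilon v,t^*+\delta)|^2=|R+\epsilon z_C(v)|^2+R^2|\delta|^2+2\epsilon R\,\re\sum_a\delta^az^a_C(v),
\]
with $R=R(C)$. The critical point is nondegenerate, so $\D$ is open and $t^*$ and $S$ are smooth on it. Minimizing over $\delta$ gives
\be
S(C+\epsilon v)=|R+\epsilon z_C(v)|^2-\epsilon^2\sum_a|z^a_C(v)|^2+O(\epsilon^3).
\label{hess}
\ee
The same indefinite Hermitian form appears in (\ref{sympl}) and (\ref{hess}). This is the property of special geometry on which the bound rests.

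Finally, the charge
\be
N(t,\alpha)=-2\,\im(e^{-i\alpha}\Omega(t))
\label{unit}
\ee
has attractor point $t$, and its central charge there is $e^{i\alpha}$. By the attractor equations, every $C\in\D$ equals $R(C)N(t^*(C),\alpha)$.

\subsection{Scaling solutions}
\label{inversion}

By a \emph{configuration} we mean a solution $(h,\Gamma_i,x_i)$ of (\ref{IC}) with all $\Gamma_i\in\D$, and with either $h\in\D$ or $h=0$. In the first case it is asymptotically flat, and we call it \emph{flat}. In the second case we call it \emph{scaling}.

The Kelvin transform relates the two kinds. Take a scaling configuration with $x_n=0$, and put $y=x/|x|^2$. Since $|x-x_i|=|y-y_i|/(|y||y_i|)$,
\be
H(x)=|y|\,H'(y),\qquad H'(y)=\Gamma_n+\sum_{i<n}\frac{|y_i|\,\Gamma_i}{|y-y_i|},\qquad H'(0)=\Gamma .
\label{kelvin}
\ee
The conditions (\ref{IC}) for $i<n$ become those for $H'$, and the last one follows from the others. Moreover $S(H)|dx|=S(H')|dy|$. We also have $d\omega=-d\omega'$: the factor $|y|^2$ in $\langle dH,H\rangle$ cancels against the Hodge star, and the orientation is reversed. So a scaling configuration with $n$ centers amounts to a flat one with $n-1$ centers and a marked point $y=0$.

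\subsection{Existence criteria}

A configuration is \emph{regular} if $H(x)\in\D$ for all $x\in\B$. In the scaling case we also require $\Gamma\in\D$, so that the outer throat exists. This is the notion of existence used in \cite{Gaasbeek}.

A configuration is \emph{physical} if it is regular and (\ref{metric}) has no closed timelike curves. Future timelike curves obey $dt+\omega>S(H)|dx|$, so the second requirement is equivalent to
\be
\Big|\oint\omega\Big|\leq\oint S(H)\,|dx|\qquad\text{for every loop in }\B .
\label{noCTC}
\ee
For mutually local charges $\omega=0$, and the two notions coincide. Both are preserved by (\ref{kelvin}), since a loop through $y=0$ can be moved slightly off that point.

\section{Existence of $n$ center scaling solutions}

\subsection{Holographic bound}

The holographic principle compares the total area of the horizons with the area of the throat around them. It turns out that the radii already obey such a bound, and that they do so at each point of space. Define the harmonic function
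\be
\Phi=R(h)+\sum_i\frac{R_i}{r_i}.
\ee

\begin{theorem}\label{bound}
Every physical configuration satisfies
\be
R(H)\geq\Phi\quad\text{on }\B,\qquad
\Big|\oint\omega\Big|\leq\oint\big(S(H)-\Phi^2\big)|dx|\quad\text{for every loop.}
\label{pointwise}
\ee
Every physical scaling configuration satisfies
\be
\sqrt{S(\Gamma)}\;\geq\;\sum_{i=1}^n\sqrt{S(\Gamma_i)} .
\label{main}
\ee
Equality holds in (\ref{main}), or in $R(H)\geq\Phi$ at some point, if and only if all the $\Gamma_i$ (and $h$, if nonzero) are positive multiples of one charge.
\end{theorem}

In particular $S(\Gamma)-\sum_iS_i\geq2\sum_{i<j}\sqrt{S_iS_j}$. For example, $n$ centers of equal entropy carry at most a fraction $1/n$ of $S(\Gamma)$. The singular example $\Gamma_0,\Gamma_0,-\Gamma_0/3$ of \cite{Gaasbeek} satisfies the area bound, but (\ref{main}) excludes it because $5/3<7/3$.

For a flat configuration with $S(h)=1$ we have $R(H)=1+M/|x|+\dots$, where $M$ is the ADM mass. So Theorem \ref{bound} also gives
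\be
M\geq\sum_i\sqrt{A_i/4\pi},
\label{mass}
\ee
with $A_i=4\pi S_i$ the horizon areas. Penrose inequalities that are additive over horizons can fail without supersymmetry \cite{DWY}. In a theory with no vector multiplets, the triangle inequality gives $R(H)\leq\Phi$. Only the Majumdar--Papapetrou solutions then remain, in agreement with \cite{CRT}.

\subsection{Deformations and aligned central charges}

The lower bound (\ref{pointwise}) keeps $H$ away from the boundary of $\D$. This is one half of the next statement.

\begin{theorem}\label{deform}
The physical configurations form an open and closed subset of the flat configurations with $n$ centers, and likewise of the scaling configurations with $n$ centers.
\end{theorem}

Charges, positions and asymptotic moduli may all vary here. One test therefore decides a whole connected component. For centers of positive entropy, this proves the picture used in \cite{MPS,AP}. It also lets us establish existence without examining $S(H)$ anywhere. Call a set of charges \emph{aligned} if their central charges have a common phase at some point of moduli space.

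\begin{theorem}\label{exist}
(a) A configuration is physical if its charges (together with $h$, if nonzero) are aligned.

(b) Choose any distinct positions $x_i$, radii $R_i>0$ and moduli $t_i$, and any $h\in\D\cup\{0\}$. There is a physical configuration with these positions and this $h$, such that $R(\Gamma_i)=R_i$ and $t^*(\Gamma_i)=t_i$.
\end{theorem}

Part (a) allows arbitrary intersection products, and it applies to every solution of (\ref{IC}) with the given charges.

\subsection{Equivalences}

In two cases the sufficient condition of Theorem \ref{exist}(a) is also necessary, and can be read off from finitely many entropies.

\begin{theorem}\label{equiv}
Consider a scaling configuration of one of the following types.
\begin{itemize}
\item The number of centers is arbitrary and the charges are mutually local. Put $N=\Gamma_1$.
\item There are three centers with arbitrary intersection products. Put $N=r_{23}\Gamma_1+r_{13}\Gamma_2+r_{12}\Gamma_3$.
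\end{itemize}
Then the following statements are equivalent:
\begin{itemize}
\item[\rm(I)] the charges are aligned;
\item[\rm(II)] the configuration is regular;
\item[\rm(II$'$)] the configuration is physical;
\item[\rm(III)] $N\in\D$, and for each $i$ we have $N+\Gamma_i\in\D$ and $S(N+\Gamma_i)>S(N)+S_i$.
\end{itemize}
Also, a flat two-center configuration is physical if and only if its split attractor flow exists. This means that $\D$ contains $h+\tau\Gamma$ for $0\leq\tau\leq1/r_{12}$, and $h+\Gamma/r_{12}+\tau\Gamma_i$ for $\tau\geq0$ and $i=1,2$.
\end{theorem}

The case $n=2$ of the equivalences is the result of \cite{Gaasbeek}. For three non-local centers, (\ref{IC}) says that $\langle\Gamma_1,\Gamma_2\rangle$, $\langle\Gamma_2,\Gamma_3\rangle$, $\langle\Gamma_3,\Gamma_1\rangle$ have one sign and are proportional to the sides of the triangle. Choosing the overall scale, we may then take
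\be
N=|\langle\Gamma_2,\Gamma_3\rangle|\,\Gamma_1+|\langle\Gamma_3,\Gamma_1\rangle|\,\Gamma_2+|\langle\Gamma_1,\Gamma_2\rangle|\,\Gamma_3 ,
\ee
so that (III) involves only the charges. The last part of the theorem is the split attractor flow conjecture \cite{Denef,DenefMoore} for two black holes, including the absence of closed timelike curves.

As an illustration, take the quadratic model with charges in $\mathbb C^2$ and $S(C)=|C^0|^2-|C^1|^2$. Put $\Gamma_k=(1,\zeta e^{2\pi ik/3})$, with $0<\zeta<1$, at the corners of an equilateral triangle. These charges are aligned, and $|\langle\Gamma_i,\Gamma_j\rangle|=\sqrt3\,\zeta^2$. The bound (\ref{main}) reads $3\geq3\sqrt{1-\zeta^2}$, so non-local solutions come arbitrarily close to saturating it. Here $S(H)-\Phi^2=3\zeta^2\sum_{i<j}1/(r_ir_j)$, while (\ref{omega}) gives $|\omega_{ij}|\leq1/(r_ir_j)$. This confirms (\ref{pointwise}) directly.

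\section{Proof of the bound and the existence criteria}

By section \ref{inversion} it is enough to prove Theorems \ref{bound} and \ref{deform} for flat configurations. We consider only those up to the end of section \ref{proofmain}.

The idea is to shrink the warp factor while keeping $\omega$ fixed. For $0\leq s\leq1$ and a rectifiable curve $\gamma$ in $\B$, define
\be
W_s=S(H)-s^2\Phi^2,\qquad E_s(\gamma)=\int_\gamma\big(W_s|dx|+\omega\big).
\ee
One can think of $W_s$ as the warp factor in a theory with one more vector multiplet, whose harmonic function is $s\Phi$. For $s<1$, call a configuration \emph{$s$-physical} if it is regular, $W_s>0$ on $\B$, and $E_s\geq0$ on all loops. Thus $0$-physical means physical. We will show that this property cannot be lost as $s$ increases.

The functional $E_s$ is the Fermat, or Randers, length of a stationary spacetime \cite{GHWW}. The use of light ray focusing to prevent the onset of closed timelike curves goes back to Tipler and Hawking \cite{Tipler,Hawking}. A comparable continuation through solutions with extra matter fields has recently been used for black hole uniqueness \cite{Radu,HLLZ}.

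\subsection{A differential inequality}

\begin{lemma}\label{nec}
Take a regular configuration and write $W=W_s$. Wherever $W>0$, and for every unit vector $\nu$,
\be
Q:=\frac{|\nabla W|^2+|b|^2}{2W}-\Delta W+\nu\cdot\Big(\nabla\times b-\frac{\nabla W\times b}{W}\Big)\geq0 .
\label{Q}
\ee
\end{lemma}

\begin{proof}
Fix a point, and choose oriented Cartesian axes with $\nu$ as the third one. Give $\mathbb C^{m+2}$ the Hermitian form $(\,,)$ of signature $(+,-,\dots,-)$, linear in its first argument. Define
\[
X=\big(R(H),\,0,\,s\Phi\big),\qquad X_j=\big(z_H(\partial_jH),\,z^a_H(\partial_jH),\,s\,\partial_j\Phi\big).
\]
The last components are real, and $H$ and $\Phi$ are harmonic. So (\ref{sympl}) and (\ref{hess}) give
\begin{align*}
W&=(X,X), & \partial_jW-ib_j&=2(X_j,X),\\
\Delta W&=2\sum_j(X_j,X_j), & (\nabla\times b)_3&=-2\langle\partial_1H,\partial_2H\rangle=4\,\im(X_1,X_2).
\end{align*}
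Write $X_j=c_jX+Y_j$ with $c_j=(\partial_jW-ib_j)/2W$. The $Y_j$ are orthogonal to $X$, and
\begin{align}
\Delta W&=\frac{|\nabla W|^2+|b|^2}{2W}+2\sum_j(Y_j,Y_j),\label{lap}\\
(\nabla\times b)_3&=\frac{(\nabla W\times b)_3}{W}+4\,\im(Y_1,Y_2).\nonumber
\end{align}
Hence $Q=-2(Y_3,Y_3)-2(Y_1-iY_2,Y_1-iY_2)$. Since $(X,X)>0$, the form is negative definite on the orthogonal complement of $X$. So $Q\geq0$.
\end{proof}

For $s=0$, and with $R=R(H)$, equation (\ref{lap}) becomes
\be
\Delta R=\frac{|b|^2}{4R^3}+\frac1R\sum_j(Y_j,Y_j)\leq\frac{|b|^2}{4R^3}.
\label{lapR}
\ee
In a static solution $R$ is thus superharmonic, and $R\geq\Phi$ follows from the maximum principle. The next three lemmas are needed because the term $|b|^2$ has the wrong sign for this argument.

\subsection{Minimizing curves are short}

\begin{lemma}\label{short}
Take a regular configuration with $W=W_s>0$. Suppose $\gamma$ minimizes $E_s$ among the curves in $\B$ with the same endpoints, and lies in a Euclidean ball of radius $\rho$. Then its Euclidean length $L$ is at most $4\pi\rho$.
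\end{lemma}

\begin{proof}
Near any point we can add an exact form to $\omega$ so that $|\omega|<W$. Then $E_s$ is locally a Finsler length, so $\gamma$ is a smooth geodesic. Parametrize it by Euclidean arc length $\sigma$, with tangent $\nu$ and curvature vector $k=\nu'$. Write $b_\nu=b\cdot\nu$, and let $\perp$ denote the part of a vector normal to $\nu$. The Euler--Lagrange equation is
\be
Wk=\nabla_\perp W+\nu\times b .
\label{EL}
\ee
Squaring it and inserting the result in (\ref{Q}) gives
\be
Q=\frac{W'^2+b_\nu^2}{2W}+\frac W2|k|^2-\Delta W+\nu\cdot\nabla\times b .
\label{Qcurve}
\ee

Let $\xi$ be a normal field vanishing at the endpoints. The second derivative of $E_s(\gamma+\epsilon\xi)$ at $\epsilon=0$ is
\[
I(\xi)=\int\Big[\xi^i\xi^j\partial_i\partial_jW+2(\xi\cdot\nabla W)(\nu\cdot\xi')+W|\xi'_\perp|^2+(\xi^i\partial_ib)\cdot(\xi\times\nu)+b\cdot(\xi\times\xi')\Big]d\sigma .
\]
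Choose an orthonormal normal frame with $e_1\times e_2=\nu$ and
\[
e_1'=-(k\cdot e_1)\nu+\tau e_2,\qquad e_2'=-(k\cdot e_2)\nu-\tau e_1,\qquad \tau=-\frac{b_\nu}{2W}.
\]
Summed over $\xi=\varphi e_1$ and $\xi=\varphi e_2$, the five terms of the integrand are, in order,
\begin{gather*}
\varphi^2(\Delta W-W''+k\cdot\nabla W),\qquad -2\varphi^2\,k\cdot\nabla W,\qquad 2W(\varphi'^2+\tau^2\varphi^2),\\
-\varphi^2\,\nu\cdot\nabla\times b,\qquad \varphi^2\big(2\tau b_\nu-k\cdot(\nu\times b)\big).
\end{gather*}
Adding them, and using (\ref{EL}) and (\ref{Qcurve}), we find
\begin{align*}
0\leq I(\varphi e_1)+I(\varphi e_2)&=\int\Big[2W\varphi'^2+\varphi^2\Big(\frac{W'^2}{2W}-W''-\frac W2|k|^2-Q\Big)\Big]d\sigma\\
&=\int\Big[2\chi'^2-\chi^2\Big(\frac{|k|^2}2+\frac QW\Big)\Big]d\sigma .
\end{align*}
In the last step we integrated $W''$ by parts and put $\chi=\sqrt W\varphi$. By Lemma \ref{nec}, $\|\chi k\|\leq2\|\chi'\|$ in $L^2[0,L]$.

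Now put the origin at the center of the ball. Then
\[
\|\chi\|^2=\int\chi^2\,\nu\cdot\gamma'\,d\sigma=-\int(2\chi\chi'\nu+\chi^2k)\cdot\gamma\,d\sigma\leq4\rho\,\|\chi\|\,\|\chi'\| .
\]
The choice $\chi=\sin(\pi\sigma/L)$ gives $L\leq4\pi\rho$.
\end{proof}

\subsection{Closed timelike curves cannot appear}

\begin{lemma}\label{open}
If a configuration is $s$-physical, then all nearby configurations are $s'$-physical for all $s'\in[0,1)$ near $s$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to a compact set.} The space $\B$ has $n+1$ ends. Near $x_i$ put $\varrho=1/r_i$ and $w=1/r_i^2$. Near infinity put $\varrho=|x|$ and $w=1$. As $\varrho\to\infty$, the vector $H/\sqrt w$ tends to $\Gamma_i$ or $h$. So $W_s/w$ tends to $(1-s^2)S_i$ or $(1-s^2)S(h)$, and $|\omega|/w\to0$ by (\ref{omega}). These limits are uniform under small changes of the configuration and of $s$. Hence there are positive constants $\Lambda,c_1,c_2$ such that, for all nearby data, the ends $\{\varrho\geq\Lambda\}$ are disjoint and on them
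\[
H\in\D,\qquad c_1w\leq W-|\omega|\leq W+|\omega|\leq c_2w .
\]
Choose $\Lambda'$ with $c_1(\Lambda'-\Lambda)>\pi c_2\Lambda$.

Suppose that some nearby data admit a loop with $E<0$. The loop cannot lie entirely in one end. An excursion into $\{\varrho>\Lambda\}$ that reaches $\varrho=\Lambda'$ contributes at least $c_1(\Lambda'-\Lambda)$ to $E$. A shortest arc on the sphere $\varrho=\Lambda$ with the same endpoints contributes at most $\pi c_2\Lambda$. Replacing each of these finitely many excursions by such an arc lowers $E$.

It therefore suffices to verify $H\in\D$, $W>0$ and $E\geq0$ on a fixed compact set $K$, which avoids the centers of all nearby configurations. The first two hold on $K$ by continuity. So does the third, once we know that the original data obey
\be
E_s(\gamma)\geq\delta\cdot\mathrm{length}(\gamma)\qquad\text{for all loops $\gamma$ in }K,
\label{gap}
\ee
with some $\delta>0$. All lengths here are Euclidean.

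\emph{Step 2: proof of (\ref{gap}).} We use Ma\~n\'e's action potential \cite{Mane}. Let $f(x)$ be the infimum of $E_s$ over curves in $\B$ from a base point to $x$. It is finite because $E_s\geq0$ on loops. For a curve $\gamma$ from $x$ to $y$, the excess
\[
e(\gamma)=E_s(\gamma)-f(y)+f(x)
\]
is nonnegative, which also shows that $f$ is locally Lipschitz. The excess is additive under concatenation and equals $E_s$ on loops. A curve of zero excess is minimizing.

Let $K$ lie in a ball of radius $\rho$, and fix $L>4\pi\rho$. We claim that the curves of length $L$ in $K$ have excess at least some $e_0>0$. Otherwise there are unit speed curves $\gamma_l:[0,L]\to K$ with $e(\gamma_l)\to0$. A subsequence converges uniformly to a curve $\gamma$ with $|\gamma'|\leq1$, and the derivatives converge weakly. So $\int_{\gamma_l}\omega\to\int_\gamma\omega$, and
\[
0=\lim_l e(\gamma_l)=e(\gamma)+\int_0^LW_s(\gamma)\,(1-|\gamma'|)\,d\sigma .
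\]
Both terms on the right are nonnegative. Hence $\gamma$ is minimizing and has length $L$, contrary to Lemma \ref{short}.

A loop of length $\ell$, traversed $p$ times, contains $\lfloor p\ell/L\rfloor$ consecutive arcs of length $L$. So $pE_s\geq\lfloor p\ell/L\rfloor e_0$. Letting $p\to\infty$ gives (\ref{gap}) with $\delta=e_0/L$.
\end{proof}

\subsection{The warp factor cannot touch zero}

\begin{lemma}\label{touch}
Take a regular configuration and $0<s\leq1$. Suppose $W_s\geq0$ on $\B$ and $E_s\geq0$ on all loops. If $W_s$ vanishes at one point, then $W_s\equiv0$ and $b\equiv0$.
\end{lemma}

\begin{proof}
Let $W_s(x_0)=0$, and let $x$ be near $x_0$. Take the circle of radius $\epsilon$ around $x$ in the plane normal to $b(x)$, oriented against $b(x)$. On it,
\[
0\leq E_s=2\pi\epsilon\,W_s(x)-\pi\epsilon^2|b(x)|+O(\epsilon^3),
\]
uniformly in $x$ for small $\epsilon$. Take $\epsilon=\sqrt{W_s(x)}$, or let $\epsilon\to0$ if $W_s(x)=0$. This gives $|b|^2\leq\mathrm{const}\cdot W_s$ near $x_0$.

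Put $u=R(H)-s\Phi\geq0$, so that $W_s=u\,(R(H)+s\Phi)$. Since $\Phi$ is harmonic, (\ref{lapR}) gives $\Delta u\leq\mathrm{const}\cdot u$ near $x_0$. By the strong maximum principle $u$ vanishes near $x_0$, and then so does $b$. The zero set of $W_s$ is thus open and closed in the connected set $\B$.
\end{proof}

\subsection{The bound and deformation invariance}
\label{proofmain}

Take a physical configuration, and let $J$ be the set of $s\in[0,1)$ for which it is $s$-physical. Since $W_s$ decreases with $s$, this is an interval containing $0$. By Lemma \ref{open}, $J=[0,s_*)$ for some $s_*>0$.

Suppose $s_*<1$. Taking limits, $W_{s_*}\geq0$ and $E_{s_*}\geq0$ on loops. At infinity $W_{s_*}$ tends to $(1-s_*^2)S(h)>0$, so Lemma \ref{touch} gives $W_{s_*}>0$ everywhere. Then $s_*\in J$, a contradiction. Hence $s_*=1$, and the limit $s\to1$ gives (\ref{pointwise}). For a scaling configuration, we apply this to $H'$ in (\ref{kelvin}) and evaluate at $y=0$. The result is (\ref{main}).

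Now suppose $R(H)=\Phi$ at one point. Lemma \ref{touch} with $s=1$ gives $R(H)\equiv\Phi$ and $b\equiv0$. By (\ref{lapR}), the vectors $Y_j$ for $s=0$ vanish, so $X_j=(\partial_jR/R)X$. The map $v\mapsto(z_H(v),z_H^a(v))$ is injective by (\ref{sympl}). Hence $\partial_jH=(\partial_jR/R)H$, and $H/R(H)$ is constant. Its limits at the centers and at infinity are $\Gamma_i/R_i$ and $h/R(h)$, so these all agree. Conversely, positive multiples of one charge give equality by homogeneity. \textbf{Theorem \ref{bound} is proved.}

The set of physical configurations is open by Lemma \ref{open} with $s=0$. To see that it is closed, take a convergent sequence of physical configurations, with harmonic functions $H_l\to H$. At each $x\in\B$, Theorem \ref{bound} gives
\be
R(H_l(x))\geq R(h_l)\to R(h)>0 .
\label{closed}
\ee
So $H(x)\in\D$ by (A2). The inequality (\ref{noCTC}) passes to the limit for each loop. \textbf{Theorem \ref{deform} is proved.}

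\subsection{Two mutually local charges}

The next lemma is the two-center result of \cite{Gaasbeek}. We include a short proof, based on the following observation from that paper.
\begin{quote}
$(*)$ Let $v\in\D$, and let $C$ vary continuously in $\D$ with $\langle v,C\rangle=0$. Then $z_C(v)$ is real by (\ref{sympl}), and $|z_C(v)|\geq R(v)>0$ by (A1). So its sign is constant.
\end{quote}

\begin{lemma}\label{two}
Let $A,B\in\D$ with $\langle A,B\rangle=0$. The following are equivalent: (a) $z_A(B)>0$; (b) the segment $[A,B]$ lies in $\D$; (c) $A+B\in\D$ and $S(A+B)>S(A)+S(B)$.
\end{lemma}

\begin{proof}
Since $z_B(B)>0$, (b) implies (a) by $(*)$.

Assume (a), and follow $C=(1-\tau)A+\tau B$ from $\tau=0$. As long as $C\in\D$, both $z_C(A)$ and $z_C(B)$ stay positive, so
\[
R(C)=(1-\tau)z_C(A)+\tau z_C(B)\geq(1-\tau)R(A)+\tau R(B).
\]
By (A2), $C$ never leaves $\D$. This gives (b). It also gives $R(A+B)\geq R(A)+R(B)$, hence (c).

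Assume (c), and put $C=A+B$. If $z_C(B)<0$, the pair $(C,-B)$ satisfies (a). Then $R(A)\geq R(C)+R(B)$, contrary to (c). So $z_C(B)>0$, and likewise $z_C(A)>0$. Thus $[A,C]$ and $[C,B]$ lie in $\D$, and (b) follows by rescaling.
\end{proof}

\subsection{Constructing physical configurations}

Suppose the charges (and $h$, if nonzero) have central charges of phase $\alpha$ at $t_0$. Put $N=N(t_0,\alpha)$ as in (\ref{unit}). Then $z_N(\Gamma_i)>0$, so $\langle\Gamma_i,N\rangle=0$ by (\ref{sympl}). By Lemma \ref{two}, the charges
\be
\Gamma_i(\tau)=(1-\tau)\Gamma_i+\tau N,\qquad 0\leq\tau\leq1,
\label{path}
\ee
lie in $\D$. If $h\neq0$, deform it in the same way. All intersection products are multiplied by $(1-\tau)^2$, so (\ref{IC}) continues to hold at the original positions. At $\tau=1$, $H$ is a positive multiple of $N$ and $\omega=0$, so the configuration is physical. By Theorem \ref{deform}, it is physical at $\tau=0$ as well.\footnote{In the flat case this argument also covers centers of zero entropy. Suppose $N\in\D$ is mutually local with $h$ and all $\Gamma_i$, that $[h,N]\subset\D$, and that (\ref{path}) lies in $\D$ for $0<\tau\leq1$. The configurations with $\tau>0$ are then physical. By (\ref{closed}), the limit $\tau\to0$ has $H\in\D$ on $\B$ and satisfies (\ref{noCTC}).} \textbf{This establishes Theorem \ref{exist}(a).}

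For part (b) we may assume $h\neq0$, by (\ref{kelvin}). Put $t_0=t^*(h)$ and $R_0=R(h)$, and fix the phase of $\Omega(t_0)$ so that $h=R_0N(t_0,0)$. Join $t_0$ to each $t_i$ by a path $t_i(\tau)$, $0\leq\tau\leq1$, and choose $\Omega$ continuously along it. Set
\[
\Gamma_i=R_i\,N(t_i(\tau),\alpha_i).
\]
The left sides of (\ref{IC}) define a continuous map $F(\alpha,\tau)$ from $T^n\times[0,1]$ to $\mathbb R^n$. By Theorem \ref{deform}, its physical zeros and its other zeros form disjoint compact sets. Choose an open neighborhood of the former whose closure misses the latter. The Brouwer degree of $F(\cdot,\tau)$ on the slices of this neighborhood does not depend on $\tau$.

At $\tau=0$ we have $R(H)=|R_0+\sum_iR_ie^{i\alpha_i}/r_i|$. By Theorem \ref{bound}, the only physical zero is $\alpha=0$. Also, at $\tau=0$,
\[
F_i=-2R_i\Big(R_0\sin\alpha_i+\sum_{j\neq i}\frac{R_j\sin(\alpha_i-\alpha_j)}{r_{ij}}\Big).
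\]
The Jacobian at $\alpha=0$ is strictly diagonally dominant, so the degree is $\pm1$. Hence there is a physical zero at $\tau=1$. \textbf{This establishes Theorem \ref{exist}(b).}

\subsection{(I) $\Leftrightarrow$ (II) $\Leftrightarrow$ (II$'$) $\Leftrightarrow$ (III)}

We begin with a flat two-center configuration. By (\ref{IC}), the charge $N_0=h+\Gamma/r_{12}$ is mutually local with $\Gamma_1$, $\Gamma_2$ and $h$. On the three loci
\[
r_1=r_2\geq r_{12},\qquad r_1\leq r_2=r_{12},\qquad r_2\leq r_1=r_{12},
\]
$H$ runs through the three edges of the split flow, apart from the endpoint $h\in\D$. So regularity implies that the flow exists. Conversely, if the flow exists, then $[N_0,h]$ and $[N_0,\Gamma_i]$ lie in $\D$ by rescaling. By Lemma \ref{two}, the three charges are aligned at $t^*(N_0)$. The configuration is then physical by Theorem \ref{exist}(a). This is the last statement of Theorem \ref{equiv}.

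Now take a scaling configuration of either type. We have $\langle\Gamma_i,N\rangle=0$ for all $i$; for three centers this is (\ref{IC}). If (III) holds, Lemma \ref{two} shows that the charges are aligned at $t^*(N)$, which is (I). Theorem \ref{exist}(a) gives (I) $\Rightarrow$ (II$'$), and (II$'$) $\Rightarrow$ (II) holds by definition. It remains to deduce (III) from (II).

For mutually local charges, $(*)$ shows that $z_{H(x)}(\Gamma_i)$ has constant sign on $\B$. It is positive near $x_i$. Letting $x\to x_1$ gives $z_{\Gamma_1}(\Gamma_i)\geq R_i>0$, and Lemma \ref{two} gives (III).

For three centers, apply (\ref{kelvin}) about $x_3$. The result is a regular flat configuration with $h=\Gamma_3$, charges $\Gamma_1/r_{13}$ and $\Gamma_2/r_{23}$, and separation $r_{12}/(r_{13}r_{23})$. Its charge $N_0$ equals $N/r_{12}$. Its split flow exists, so all three segments $[N,\Gamma_i]$ lie in $\D$. Lemma \ref{two} again gives (III). \textbf{Theorem \ref{equiv} is proved.}

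\section{Conclusion, outlook}

In every physical scaling solution, the horizon radii of the centers add up to at most the radius of the throat. Splitting a black hole inside its own throat therefore lowers the Bekenstein--Hawking entropy by at least $2\pi\sum_{i<j}\sqrt{S_iS_j}$. In particular, the entropy enigma \cite{DenefMoore} cannot occur for a scaling solution of black holes. This concerns the horizon entropy of each configuration. It does not bound the number of splittings or the degeneracy of the relative motion, which also enter the question raised in \cite{Sen}.

Under (A1) and (A2), existence is constant on connected families of configurations, and it follows whenever the central charges align. For three centers, and for any number of mutually local centers, it is equivalent to finitely many two-center holographic inequalities.

Some questions remain open. For four or more non-local centers we have a necessary condition, a sufficient condition and deformation invariance, but no finite criterion that is both necessary and sufficient. Uniqueness of the phases in Theorem \ref{exist}(b), for $h\neq0$, would classify all physical configurations by their horizon data. We also do not know whether regularity alone excludes closed timelike curves beyond the cases of Theorem \ref{equiv}. Finally, Lemma \ref{open} uses $S_i>0$ to control the geometry near the centers. Extending it to horizonless centers would bring the conjecture of \cite{ARR} within the scope of this method.

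\begin{thebibliography}{99}
\bibitem{BLS} K. Behrndt, D. L\"ust and W. Sabra, \emph{Stationary solutions of N=2 supergravity}, hep-th/9705169.
\bibitem{Denef} F. Denef, \emph{Supergravity flows and D-brane stability}, hep-th/0005049.
\bibitem{BatesDenef} B. Bates and F. Denef, \emph{Exact solutions for supersymmetric stationary black hole composites}, hep-th/0304094.
\bibitem{BWW} I. Bena, C.-W. Wang and N. Warner, \emph{Mergers and typical black hole microstates}, hep-th/0608217.
\bibitem{DenefMoore} F. Denef and G. Moore, \emph{Split states, entropy enigmas, holes and halos}, hep-th/0702146.
\bibitem{Sen} A. Sen, \emph{Logarithmic corrections to N=2 black hole entropy: an infrared window into the microstates}, arXiv:1108.3842, section 8.
\bibitem{Gaasbeek} B. Gaasbeek, \emph{A holographic bound on the scaling contribution to black hole entropy}, arXiv preprint, March 2012.
\bibitem{DP} P. Descombes and B. Pioline, \emph{On the existence of scaling multi-centered black holes}, arXiv:2110.06652.
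\bibitem{MPS} J. Manschot, B. Pioline and A. Sen, \emph{A fixed point formula for the index of multi-centered N=2 black holes}, arXiv:1103.1887.
\bibitem{AP} S. Alexandrov and B. Pioline, \emph{Attractor flow trees, BPS indices and quivers}, arXiv:1804.06928.
\bibitem{BMO} J. Bellor\'in, P. Meessen and T. Ort\'in, \emph{Supersymmetry, attractors and cosmic censorship}, hep-th/0606201.
\bibitem{ARR} J. \'Avila, P. Ram\'irez and A. Ruip\'erez, \emph{One thousand and one bubbles}, arXiv:1709.03985.
\bibitem{FMO} S. Ferrara, A. Marrani and E. Orazi, \emph{Split attractor flow in N=2 minimally coupled supergravity}, arXiv:1010.2280.
\bibitem{FM} J. J. Fern\'andez-Melgarejo, \emph{Gaugings and other aspects in supergravity}, arXiv:1311.7145, section 5.7.1.
\bibitem{Susskind} L. Susskind, \emph{The world as a hologram}, hep-th/9409089.
\bibitem{DKST} F. Denef, S. Kachru, Z. Sun and A. Tripathy, \emph{Higher genus Siegel forms and multi-center black holes in N=4 supersymmetric string theory}, arXiv:1712.01985.
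\bibitem{FGK} S. Ferrara, G. Gibbons and R. Kallosh, \emph{Black holes and critical points in moduli space}, hep-th/9702103.
\bibitem{DWY} S. Dain, G. Weinstein and S. Yamada, \emph{A counterexample to a Penrose inequality conjectured by Gibbons}, arXiv:1012.4190.
\bibitem{CRT} P. Chru\'sciel, H. Reall and P. Tod, \emph{On Israel--Wilson--Perj\'es black holes}, gr-qc/0512116.
\bibitem{GHWW} G. Gibbons, C. Herdeiro, C. Warnick and M. Werner, \emph{Stationary metrics and optical Zermelo--Randers--Finsler geometry}, arXiv:0811.2877.
\bibitem{Tipler} F. Tipler, \emph{Causality violation in asymptotically flat space-times}, Phys. Rev. Lett. 37 (1976) 879.
\bibitem{Hawking} S. Hawking, \emph{Chronology protection conjecture}, Phys. Rev. D 46 (1992) 603.
\bibitem{Radu} A. Radu, \emph{Rigidity of stationary black holes with small ADM angular momentum}, arXiv:2610.09729.
\bibitem{HLLZ} Y. Huang, J. Li, J. Li and X.-P. Zhu, \emph{Nonexistence of smooth stationary vacuum multi-black-hole configurations}, arXiv:2612.44998.
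\bibitem{Mane} R. Ma\~n\'e, \emph{Lagrangian flows: the dynamics of globally minimizing orbits}, Bol. Soc. Brasil. Mat. 28 (1997) 141.
\end{thebibliography}

\end{document}
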